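\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\heading}[1]{\bigskip\begin{center}\textsc{#1}\end{center}\nopagebreak}
\newcommand{\subheading}[1]{\bigskip\noindent{\bfseries\itshape\boldmath #1}\par\nopagebreak}
\begin{document}
\title{\textbf{Poles of topological zeta functions\\ by reduction modulo a prime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \emph{\textbf{Abstract.---} Let $\mathcal{P}_n$ be the set of all poles of topological zeta functions of complex polynomials in $n$ variables. Lemahieu, Segers and Veys proved that $\mathcal{P}_n$ contains every rational number in $[-(n-1)/2,0)$. We give a short proof, which is the same for all $n\geq 2$. The multiples of $1/2$ come from quadratic forms. For any other number we choose a polynomial for which only one divisor induces that number as a candidate pole. We then show that the residue is non-zero by a congruence, without computing it.}\par}

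\heading{1. Introduction}

The topological zeta function is a singularity invariant that goes back to a 1992 paper of Denef and Loeser \cite{DL}. It is built from an embedded resolution, as we now recall.

Take a non-constant $f\in\mathbb{C}[x_1,\ldots,x_n]$ and an embedded resolution $h:X\to\mathbb{C}^n$ of $f^{-1}\{0\}$. Write the divisors of $f\circ h$ and of $h^*(dx_1\wedge\cdots\wedge dx_n)$ as $\sum_{j\in S}N_jE_j$ and $\sum_{j\in S}(\nu_j-1)E_j$, where the $E_j$ are the irreducible components of $h^{-1}(f^{-1}\{0\})$. We say that $E_j$ has numerical data $(N_j,\nu_j)$. For $I\subset S$, let $E_I^\circ$ be the set of points that lie on $E_j$ exactly for $j\in I$. For a single component $E$ we write $E^\circ$ for the set of its points lying on no other component. The Euler--Poincar\'e characteristic is denoted by $\chi$.

\medskip
\noindent\textbf{Definition.---} The (local) \emph{topological zeta function} of $f$ is
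\[
Z_{top,f}(s):=\sum_{I\subset S}\chi(E_I^\circ\cap h^{-1}\{0\})\prod_{j\in I}\frac{1}{N_js+\nu_j}.
\]

By \cite{DL} this rational function does not depend on $h$. Every pole is one of the \emph{candidate poles} $-\nu_j/N_j$, but many candidates cancel in the sum. The monodromy conjecture predicts that the surviving ones give eigenvalues of the monodromy of $f$; see \cite{V3} for a survey. As for log canonical thresholds, one can ask which values occur in a fixed dimension, that is, one can try to describe
\[
\mathcal{P}_n:=\{s_0\mid s_0 \mbox{ is a pole of } Z_{top,f} \mbox{ for some } f\in\mathbb{C}[x_1,\ldots,x_n]\}.
\]

For $n=2$ and $n=3$, Segers and Veys \cite{SV} found that the elements of $\mathcal{P}_n$ below $-(n-1)/2$ are the numbers $-(n-1)/2-1/i$ with $i\in\mathbb{Z}_{>1}$. Segers \cite{Se} obtained the lower bound $-n/2$ for all $n\geq2$. Lemahieu, Segers and Veys \cite{LSV} realised the numbers $-(n-1)/2-1/i$ in every dimension, and their main result is the following.

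\medskip
\noindent\textbf{Theorem.---} \emph{If $n\geq2$, then every rational number in $[-(n-1)/2,0)$ belongs to $\mathcal{P}_n$.}
\medskip

The proof in \cite{LSV} uses the polynomials $x_1^a(x_1^b+x_2^2)+x_3^2+\cdots+x_n^2$, and its difficulty lies in excluding cancellation. For $n=2$ this is done with the determination of the poles for curves in \cite{V1}. For $n\geq3$ a second divisor can induce the same candidate pole. Its contribution, a sum over six strata, is shown to vanish, and then the contribution of the last exceptional divisor is calculated for each parity of $n$. One can also calculate these zeta functions from Newton polyhedra \cite[Section 5]{LSV}, or by iterating the suspension formulas of \cite{ACLM}, which are generalised in \cite{AGGL}.

In this note we keep polynomials and blow-ups of the kind used in \cite{LSV}, and we replace the analysis of cancellation by an argument about denominators. Write the desired pole as $s_0=-\nu/(2d)$ with $\nu$ and $d$ \emph{coprime}. The case $d=1$ is settled by a quadratic form in Section 2. For $d\geq2$ we produce in Section 3 a divisor $E$ with numerical data exactly $(2d,\nu)$. Coprimality then has two consequences. No other divisor induces $s_0$, and $2d$ times the residue is congruent to $\chi(E^\circ)=\pm1$ modulo any prime factor of $d$. So we need the Euler--Poincar\'e characteristic of only one stratum, and the number $\nu_j$ of only one divisor. The one fact about $Z_{top,f}$ that we quote is its independence of $h$.

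The idea of deriving a non-zero residue from $\chi(E^\circ)\neq0$ occurs in work of Veys \cite{V2}, who controls the other terms by varying a differential form. Divisibility conditions on the $N_j$ are used in a different way in \cite{BLSZ} to exhibit poles of the motivic zeta function.

\heading{2. The set $\{-m/2\mid m=1,\ldots,n\}$ is contained in $\mathcal{P}_n$}

First note that $\mathcal{P}_m\subset\mathcal{P}_n$ for $m\leq n$. Adding unused variables replaces $h$ by $h\times\mathrm{id}$, and this changes neither the numerical data nor the strata over the origin.

Put $Q_m:=y_1^2+\cdots+y_m^2$. Taking real and imaginary parts identifies the affine quadric $\{Q_m=1\}$ with the tangent bundle of the sphere $S^{m-1}$. Hence
\begin{equation}\label{sphere}
\chi(\{Q_m=-1\})=\chi(\{Q_m=1\})=1-(-1)^m.
\end{equation}
The cone $\{Q_m=0\}$ is resolved by blowing up the origin. The divisor $E\cong\mathbb{P}^{m-1}$ over the origin has numerical data $(2,m)$. As $\{Q_m=1\}$ is an unramified double cover of $E^\circ$, the number $e:=\chi(E^\circ)$ is $0$ or $1$. We get
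\[
Z_{top,Q_m}(s)=\frac{1}{2s+m}\left(e+\frac{m-e}{s+1}\right)=\frac{es+m}{(2s+m)(s+1)}.
\]
The numerator does not vanish at $-m/2$, so $-m/2\in\mathcal{P}_m\subset\mathcal{P}_n$.

\heading{3. The set $(-(n-1)/2,0)\cap(\mathbb{Q}\setminus\frac12\mathbb{Z})$ is contained in $\mathcal{P}_n$}

Let $s_0$ be in this set and write $-2s_0=\nu/d$ in lowest terms. Then $d\geq2$ and $1\leq\nu<(n-1)d$. If $\nu=1$ we take $x^{2d}$, whose zeta function is $1/(2ds+1)$. Otherwise $\nu-1$ is a sum of $m$ integers from $\{1,\ldots,d\}$, for some $m$ with $1\leq m\leq n-1$, say
\[
\nu-1=(d-c_1)+\cdots+(d-c_m),\qquad 0\leq c_1\leq\cdots\leq c_m<d.
\]
We show that $s_0$ is a pole of $Z_{top,f}$ for the following polynomial in $m+1\leq n$ variables:
\[
f:=x^{2d}+x^{2c_1}y_1^2+\cdots+x^{2c_m}y_m^2.
\]
The reason for this choice is that the map
\begin{equation}\label{chart}
(x,y_1,\ldots,y_m)\mapsto(x,x^{d-c_1}y_1,\ldots,x^{d-c_m}y_m)
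\end{equation}
has Jacobian $x^{\nu-1}$ and turns $f$ into $x^{2d}(1+Q_m)$. It will be a chart of our resolution.

\subheading{Embedded resolution for $f$}

\medskip
\noindent\textbf{Lemma.---} \emph{There is an embedded resolution $h$ of $f^{-1}\{0\}$ with a component $E\subset h^{-1}\{0\}$ such that}
\begin{itemize}
\item[(a)] \emph{$E$ has numerical data $(2d,\nu)$, and $\chi(E^\circ)=(-1)^m$;}
\item[(b)] \emph{every other component has $N_j=1$ or $N_j\in\{2,4,\ldots,2d-2\}$;}
\item[(c)] \emph{every other component that meets $E$ has $N_j=1$ or $N_j=2d-2$.}
\end{itemize}

\noindent\emph{Proof.} For $c_1\leq j\leq d$ put
\[
f_j:=x^{2d}+\sum_{i=1}^m x^{2\max(c_i,j)}y_i^2,
\]
so that $f_{c_1}=f$ and $f_d=x^{2d}(1+Q_m)$. We start from $U_{c_1}=\mathbb{C}^{m+1}$ and pass from $j$ to $j+1$ by one blow-up, preserving the following property: the pull-back of $f$ equals $f_j$ on an open chart $U_j\cong\mathbb{C}^{m+1}$, and it has normal crossings at all points outside $U_j$.

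Let $j<d$, and let $k\geq1$ be the number of indices $i$ with $c_i\leq j$. Then
\[
f_j=x^{2j}(y_1^2+\cdots+y_k^2+x^2g)
\]
for some polynomial $g$. Blow up $C_j:=\{x=y_1=\cdots=y_k=0\}\subset U_j$. Let $U_{j+1}$ be the chart given by $y_i\mapsto xy_i$ for $i\leq k$; there $f_j$ becomes $f_{j+1}$. Up to renumbering $y_1,\ldots,y_k$, any other chart is given by $x\mapsto y_1x$ and $y_i\mapsto y_1y_i$ for $2\leq i\leq k$. There $f_j$ becomes
\[
x^{2j}y_1^{2j+2}u,\qquad u=1+y_2^2+\cdots+y_k^2+x^2\tilde g,
\]
with $\tilde g$ the pull-back of $g$, and the points outside $U_{j+1}$ are those with $x=0$. If $u$ vanishes at such a point, then $\partial u/\partial y_i=2y_i\neq0$ for some $i\in\{2,\ldots,k\}$, so $x,y_1,u$ are part of a system of local coordinates. Thus the property is preserved. (Each centre is closed in the whole variety and not only in its chart: by induction, $C_{j+1}$ is a closed subset of the section $\{x=y_1=\cdots=y_k=0\}\subset U_{j+1}$ of the exceptional $\mathbb{P}^k$-bundle over $C_j$.)

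Since $f_d$ has normal crossings on all of $U_d$, we end with an embedded resolution $h$. The divisor $E_j$ coming from $\{x=0\}\subset U_j$ has multiplicity $2j$ in $f\circ h$. The rest of the divisor of $f\circ h$ is cut out by the factors $u$ and $1+Q_m$, so it is smooth and has multiplicity $1$. This gives (b) for $E:=E_d$.

The last centre is the origin of $U_{d-1}$, and $f_{d-1}=x^{2d-2}(x^2+Q_m)$. This gives (c). On $U_d$ the map $h$ is (\ref{chart}), so $E$ lies over the origin and has numerical data $(2d,\nu)$. Finally, $E\setminus U_d$ lies on $E_{d-1}$, which has multiplicity $2d-2>0$. Therefore $E^\circ\cong\mathbb{C}^m\setminus\{Q_m=-1\}$, and $\chi(E^\circ)=(-1)^m$ by (\ref{sphere}). \hfill$\square$

\subheading{The number $s_0$ is a pole of $Z_{top,f}$}

For a component $E_j\neq E$ put $\alpha_j:=N_js_0+\nu_j$. Modulo $\mathbb{Z}$, this number equals $-\nu/(2d)$ or $-l\nu/d$ with $0<l<d$, by (b). As $\nu$ and $d\geq 2$ are coprime, $\alpha_j$ is not an integer, and in particular $\alpha_j\neq0$. The definition of $Z_{top,f}$ now gives
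\begin{equation}\label{residue}
\lim_{s\to s_0}(2ds+\nu)\,Z_{top,f}(s)=\chi(E^\circ)+\sum_{J\neq\emptyset}\chi(E^\circ_{J\cup\{d\}})\prod_{j\in J}\frac{1}{\alpha_j},
\end{equation}
where $J$ runs over the non-empty sets of indices of other components meeting $E=E_d$.

Let $p$ be a prime factor of $d$. By (c), each $\alpha_j$ in (\ref{residue}) equals $-\nu/(2d)$ or $\nu/d$ modulo $\mathbb{Z}$. So $p$ divides its reduced denominator, which means that $1/\alpha_j\equiv0 \pmod p$ in the ring $\mathbb{Z}_{(p)}$ of fractions with denominator prime to $p$. The right-hand side of (\ref{residue}) is therefore congruent to $\chi(E^\circ)=\pm1$ modulo $p$, and it cannot be zero. Hence $s_0\in\mathcal{P}_{m+1}\subset\mathcal{P}_n$.

\medskip
Together with Section 2, this proves the theorem. \hfill$\square$

\heading{4. Some further remarks}

\noindent\textbf{(1)} For $c_1=\cdots=c_{m-1}=0$ our polynomial has the shape used in \cite{LSV}, with $a=2c_m$ and $b=2(d-c_m)$. The second divisor examined there appears when $b+2$ divides $a+b$, that is, when $d-c_m+1$ divides $d$. This integer, which is at least $2$, would then also divide $\nu=(m-1)d+(d-c_m+1)$. This explains why that case disappears when $\nu/d$ is in lowest terms.

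\medskip
\noindent\textbf{(2)} The proof also applies to the global topological zeta function, in which the strata are not intersected with $h^{-1}\{0\}$. Formula (\ref{residue}) is unchanged, because $E$ lies over the origin and (b) covers all components. For $Q_m$ and $x^{2d}$ the additional strata are $\mathbb{C}^*$-bundles and contribute nothing, and an unused variable contributes a factor $\chi(\mathbb{C})=1$.

\medskip
\noindent\textbf{(3)} Section 3 only needs $\nu-1\leq(n-1)d$. The case of equality, together with Section 2, shows that $-(n-1)/2-1/i\in\mathcal{P}_n$ for all even $i\geq2$. These numbers lie outside the interval of the theorem. For odd $i$ we refer to \cite[Section 2]{LSV}.

\end{document}
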